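\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ra}{\rightarrow}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\vv}[1]{\mathbf{#1}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\inv}{inv}

\title{On dijoins of oriented graphs with small inversion number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To {\bf invert} a set of vertices of an oriented graph $D$ is to reverse every arc inside this set. The {\bf inversion number} $\inv(D)$ is the least number of inversions that leave $D$ without a directed cycle. Bang-Jensen, Costa Ferreira da Silva and Havet proved that the dijoin $L\ra R$ satisfies $\inv(L\ra R)=\inv(L)+\inv(R)$ if $\inv(L)\leq 1$ and $\inv(R)\leq 2$, and also, by a long case analysis, if $L$ and $R$ are strong and $\inv(L)=\inv(R)=2$.

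We give one short, self-contained proof of all these cases, with no connectivity assumption. A pair of orthogonal vectors in $\F^2$ or $\F^3$ shows that one of the inverted sets lies inside $L$ and another inside $R$, and the theorem follows at once.
\end{abstract}

\section{Introduction}

All digraphs in this note are finite. An {\bf oriented graph} has no loops, parallel arcs or directed $2$-cycles. An {\bf acyclic ordering} of a digraph is a linear order $<$ on its vertices such that $u<v$ for every arc $uv$. Every acyclic digraph has one.

Given an oriented graph $D$ and a set $X\subseteq V(D)$, we {\bf invert} $X$ by reversing each arc whose two ends lie in $X$. We write $\Inv(D;X_1,\dots,X_k)$ for the result of inverting $X_1,\dots,X_k$ in turn. An arc ends up reversed exactly when it lies inside an odd number of these sets, so their order is irrelevant. If the result is acyclic, then $(X_1,\dots,X_k)$ is a {\bf decycling family} of $D$. The least size of such a family is the {\bf inversion number} $\inv(D)$, a parameter first studied by Belkhechine et al.~\cite{BBBP}. Empty sets are allowed, so $D$ has a decycling family of each size $k\geq\inv(D)$.

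\subsection{Inversion versus dijoin}

The {\bf dijoin} $L\ra R$ consists of disjoint copies of the oriented graphs $L$ and $R$, together with an arc from each vertex of $L$ to each vertex of $R$. Treating the two sides separately gives $\inv(L\ra R)\leq \inv(L)+\inv(R)$.

\begin{conjecture}[Bang-Jensen et al.~\cite{BCH}]\label{conj}
The equality $\inv(L\ra R)=\inv(L)+\inv(R)$ always holds.
\end{conjecture}

The main evidence in \cite{BCH} is the inequality $\inv(L\ra R)\geq 4$ for strong $L$ and $R$ with $\inv(L),\inv(R)\geq 2$ (Theorem~3.6 there), together with the cases where $\inv(L)\leq 1$ and $\inv(R)\leq 2$. Alon et al.~\cite{APSSW} later removed the connectivity assumption. The following statement contains all these results, and our purpose is to give it a simpler proof.

\begin{theorem}[Bang-Jensen et al.~\cite{BCH}, Alon et al.~\cite{APSSW}]\label{thm:main}
For all oriented graphs $L$ and $R$,
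\[
\inv(L\ra R)\geq \min\{\inv(L),2\}+\min\{\inv(R),2\}.
\]
In particular, Conjecture~\ref{conj} holds whenever $\inv(L),\inv(R)\leq 2$.
\end{theorem}

The constant $2$ cannot be replaced by $3$, since there is a tournament $R$ with $\inv(\vec{C_3}\ra R)=\inv(R)=3$, where $\vec{C_3}$ is the directed $3$-cycle \cite{APSSW,Aub}. So Conjecture~\ref{conj} is false in general. Behague and Cromwell~\cite{BC} recently showed that $\inv(L\ra R)$ can be as small as $(\frac12+o(1))(\inv(L)+\inv(R))$.

\subsection{Earlier proofs and the present one}

The proof of \cite[Theorem~3.6]{BCH} takes a decycling family of three sets and asks which cells of their Venn diagram meet $L$ and $R$. This leads to ten cases and subcases. The extension in \cite{APSSW} relies on that theorem.

The simplest earlier proof that we know is due to Behague and Gaudart-Wifling~\cite[Section~3]{BG}. They pass to tournaments and replace the inversion number by the minimum rank of certain symmetric matrices over $\F$. They find a non-singular principal $2\times 2$ submatrix in the block of $L$ and eliminate it by row and column operations. They then check, block by block, that the resulting Schur complement still encodes a way of making $R$ acyclic. Their method also gives sharp results when $\inv(L)=2$ and $\inv(R)$ is arbitrary, which we do not reprove.

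Our proof uses neither tournaments nor matrices, and it needs no elimination step. It shows directly that a decycling family which is too small already contains a set lying inside $L$ and a set lying inside $R$. We find a non-zero vector on each side that is orthogonal to the whole of the other side (Lemma~\ref{lem:orth}). A parity argument then forces both to be unit vectors, and these point to the two sets (Lemma~\ref{lem:sep}). The same argument covers families of two sets and of three. For two sets it gives the structural result \cite[Theorem~3.3]{BCH}, which has a separate case analysis there and was generalized in \cite[Theorem~4]{APSSW}.

Several ingredients come from earlier work. The encoding of inversions by vectors over $\F$ is taken from \cite{BBBP,PST,APSSW}. Lemma~\ref{lem:orth} is close to an argument of Behague et al.~\cite[Section~4]{BJMO}, who obtain twin vertices or a sink from the staircase pattern \eqref{eq:stair} below. It is also related to \cite[Lemma~2.4]{WYL}, where Wang et al.\ cut one side into intervals using three vertices of the other. The reduction from three sets to two in Section~\ref{sec:main} is Claim~A in the proof of \cite[Theorem~3.6]{BCH}. What appears to be new is the use of Lemma~\ref{lem:orth} on both sides at once, followed by the parity argument, which shows that this easy reduction always applies.

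\section{Properties of decycling families of dijoins}\label{sec:prop}

Throughout this section, $k\in\{2,3\}$ and $(X_1,\dots,X_k)$ is a decycling family of $L\ra R$. We fix an acyclic ordering $<$ of $D^*=\Inv(L\ra R;X_1,\dots,X_k)$.

The {\bf vector} of a vertex $v$ is the element $\vv v\in\F^k$ whose $i$th coordinate is $1$ if and only if $v\in X_i$. An arc $uv$ is reversed exactly when the standard scalar product $\vv u\cdot\vv v$ equals $1$. Since $L\ra R$ contains every arc from $L$ to $R$,
\begin{equation}\label{eq:stair}
\vv u\cdot\vv v=1 \iff v<u \qquad\text{for all } u\in V(L) \text{ and } v\in V(R).
\end{equation}
Let $E_L$ and $E_R$ be the subspaces of $\F^k$ spanned by the vectors of the vertices of $L$ and of $R$, respectively.

\begin{lemma}\label{lem:orth}
If $\inv(L)\geq k-1$, then some non-zero vector of $E_L$ is orthogonal to $E_R$. The same holds with the roles of $L$ and $R$ exchanged.
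\end{lemma}

\begin{proof}
Reversing every arc of $L\ra R$ exchanges the roles of the two sides and preserves decycling families, so it is enough to prove the first statement. Suppose that $\vv 0$ is the only vector of $E_L$ orthogonal to $E_R$.

Choose vertices $v_1<\dots<v_m$ of $R$ whose vectors form a basis of $E_R$, so that $m\leq k$. They cut $V(L)$ into possibly empty parts $I_0,\dots,I_k$, where $I_j$ consists of the vertices of $L$ that come after exactly $j$ of $v_1,\dots,v_m$. By \eqref{eq:stair}, a vertex $u\in I_j$ satisfies $\vv u\cdot\vv v_i=1$ if and only if $i\leq j$. Thus $\vv u$ is orthogonal to $E_R$ when $u\in I_0$, and $\vv u+\vv u'$ is orthogonal to $E_R$ when $u$ and $u'$ lie in the same part. By our assumption, all vertices of a part have the same vector, and for $I_0$ this vector is $\vv 0$.

Consequently, whether an arc of $L$ is reversed depends only on the parts containing its ends, and no arc with an end in $I_0$ is reversed. The following properties hold in the subdigraph of $D^*$ induced by $V(L)$, and therefore also in $L$:
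\begin{itemize}
\item each part induces an acyclic digraph;
\item the arcs between any two distinct parts all have the same direction;
\item no arc enters $I_0$ from another part.
\end{itemize}
Since $\inv(L)\geq 1$, there is a directed cycle in $L$. It avoids $I_0$ and meets at least three parts. Hence $k=3$, and the directions between $I_1$, $I_2$ and $I_3$ form a directed triangle. Inverting $I_1\cup I_2$ in $L$ keeps the three properties and reverses exactly one side of this triangle, so it makes $L$ acyclic. This contradicts $\inv(L)\geq k-1=2$.
\end{proof}

\begin{lemma}\label{lem:sep}
If $\inv(L),\inv(R)\geq k-1$, then $X_i\subseteq V(L)$ and $X_j\subseteq V(R)$ for some distinct $i$ and $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orth}, there is a non-zero $\vv p\in E_L$ orthogonal to $E_R$, and a non-zero $\vv q\in E_R$ orthogonal to $E_L$. In particular, $\vv p\cdot\vv q=0$.

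Suppose that $\vv p$ has exactly two ones, in positions $a$ and $b$. Then $X_a\cap V(R)=X_b\cap V(R)$, so these two inversions cancel on $R$ and $\inv(R)\leq k-2$, a contradiction. As $k\leq 3$, it follows that $\vv p$ has an odd number of ones. The same is true of $\vv q$.

If one of the two vectors were $(1,1,1)$, we would get $\vv p\cdot\vv q=1$. So $\vv p$ has a single one, in some position $i$, and $\vv q$ has a single one, in a position $j\neq i$. Since $\vv p$ is orthogonal to $E_R$, the set $X_i$ contains no vertex of $R$. Likewise, $X_j$ contains no vertex of $L$.
\end{proof}

\section{Inversion number of dijoins}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A decycling family of $L\ra R$ restricts to one of $L$ and to one of $R$. This proves the bound when $L$ or $R$ is acyclic, so assume that neither is.

Suppose that $L\ra R$ has a decycling family $(X_1,X_2)$. By Lemma~\ref{lem:sep} with $k=2$, we may assume that $X_1\subseteq V(L)$ and $X_2\subseteq V(R)$. Then $X_1$ alone makes $L$ acyclic and $X_2$ alone makes $R$ acyclic. Hence neither set is empty, and $\inv(L)=\inv(R)=1$. As a smaller family could be padded with empty sets, we have shown that, for all non-acyclic $L$ and $R$,
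\begin{equation}\label{eq:small}
\inv(L\ra R)\geq 2, \quad\text{with equality only if } \inv(L)=\inv(R)=1.
\end{equation}

This proves the bound unless $\inv(L),\inv(R)\geq 2$. In that case, suppose that $L\ra R$ has a decycling family $(X_1,X_2,X_3)$. By Lemma~\ref{lem:sep} with $k=3$, we may assume that $X_3\subseteq V(L)$. The oriented graph $L'=\Inv(L;X_3)$ is not acyclic, and $(X_1,X_2)$ is a decycling family of $L'\ra R$. Applying \eqref{eq:small} to $L'$ and $R$ gives $\inv(R)=1$, a contradiction. Therefore $\inv(L\ra R)\geq 4$.
\end{proof}

\end{document}
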